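\documentclass[twocolumn,amsmath,amssymb,floatfix]{revtex4}

\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Stability study of the charged Ay\'on-Beato--Garc\'ia black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The modes of a charged massive scalar field are investigated on the regular black hole of Ay\'on-Beato and Garc\'ia (ABG) with a hyperbolic tangent metric function. This black hole can amplify the field. We prove that for $|Q|\le1.054M$ it nevertheless has no growing mode, no real radiating mode and no scalar cloud, whatever the charge, mass and multipole of the field. Up to the extremal charge $Q_{\rm ext}\approx1.0554M$ we prove the same, except for monopole modes in a narrow frequency window which remains open. The proof rests on a general \textit{mode stability} criterion for static charged black holes.
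\end{abstract}

\maketitle

\section{Introduction}

A black hole can lose energy to a bosonic wave if it rotates, or if the hole and the wave both carry charge \cite{Bekenstein,Brito}. This amplification is called superradiance. When enough of the amplified wave returns to the hole, the field grows exponentially. Whether this happens depends on the geometry and on the electric field outside the horizon.

Ay\'on-Beato and Garc\'ia \cite{ABG99} (see also \cite{Bronnikov}) obtained from nonlinear electrodynamics the regular space-time
\begin{equation}
ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2, \label{metric}
\end{equation}
whose metric function and electric field are
\begin{align}
f&=1-\frac{2M}{r}(1-\tanh x),\qquad x=\frac{Q^2}{2Mr},\nonumber\\
E&=\frac{Q}{r^2}\,(1-\tanh^2x)\Big(1-\frac x2\tanh x\Big). \label{abg}
\end{align}
It is a black hole for $|Q|\le Q_{\rm ext}\approx1.0554M$. Below, ``ABG'' always refers to this solution. Kalam, Farhad and Hossein \cite{Kalam} studied its geodesics and concluded that it does not amplify a massless scalar field. Their field is neutral, so it does not feel $E$.

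Charged fields have been studied on several other backgrounds. Hod \cite{HodRN} showed that the Reissner-Nordstr\"om (RN) black hole has no potential well that can trap superradiant waves. In contrast, an earlier regular solution of Ay\'on-Beato and Garc\'ia \cite{ABG98} shows unbounded superradiance \cite{Paula1}, has growing modes \cite{Dolan} and supports stationary clouds \cite{HodCloud}. Hod \cite{HodSuff} found by a WKB analysis that $\Phi_H>Q/M$ is sufficient for instability, where $\Phi_H$ is the horizon potential. De Paula, Leite and Crispino \cite{Paula2} gave sufficient conditions for unbounded superradiance, and found regular black holes which fail them.

Failing these conditions does not prove stability. Neither does the absence of a well, since a wave with $\re\omega$ above the field mass $\mu$ can be partly reflected back without being bound. The usual tool for such modes is Whiting's transformation \cite{Whiting}. As Gajic \cite{Gajic} explains, even for massless fields on sub-extremal RN it reaches only part of the superradiant band. It also needs a radial equation of Heun type, which (\ref{abg}) does not give. We know of no earlier proof of charged mode stability for a regular black hole.

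In this paper, we will prove the following for a test scalar field of charge $q$, mass $\mu\ge0$ and multipole $l$. Signs are chosen so that $Q>0$ and $q\ge0$.

\medskip
\noindent\textbf{Theorem.} \textit{For $Q\le1.054M$ the ABG black hole has no mode with $\im\omega\ge0$, for any $q$, $\mu$ and $l$. For $1.054M<Q\le Q_{\rm ext}$ the same is true, except possibly when}
\begin{equation}
l=0,\qquad \max\{\mu,\,0.95\,q\Phi_H\}<\re\omega<q\Phi_H. \label{window}
\end{equation}
\medskip

We use two monotone quantities, one on each side of the radius where $q\Phi=\re\omega$. The inner one is a current of the red-shift and $r^p$ type of Dafermos and Rodnianski \cite{DR}. The outer one is an invariant disk estimate for the Riccati equation in the sense of Finster and Smoller \cite{FS}. The idea that convexity conditions on a potential make the modulus of a solution monotone goes back to Hartman \cite{Hartman}. The new points are the choice of the two quantities, which works for all $q$, $\mu$, $l$ and complex $\omega$ at once, and the verification for (\ref{abg}).

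\section{The Charged Scalar Wave Equation}

In this section and the next, (\ref{metric}) is a general black hole with potential $A=-\Phi\,dt$. We assume that $f$ and $\Phi$ are analytic in $1/r$ on $0\le1/r\le1/r_+$, and that $f$ has a simple or double zero at $r_+$. We also assume that $f\to1$ and $r\Phi\to Q>0$ at infinity, and that $f_r>0$ and $E=-\Phi_r>0$ for $r>r_+$. Subscripts $r$ and $x$ denote derivatives. A prime denotes $d/dr_*=f\,d/dr$.

Put $\Phi_H=\Phi(r_+)$ and
\[
N=\frac{f}{(1-\Phi/\Phi_H)^2},\qquad \varepsilon=\frac{rE}{\Phi},
\]
\[
\vartheta=\frac{r\varepsilon_r}{2-\varepsilon},\qquad \varrho=\frac{rf_r}{f}.
\]
We impose two conditions for $r>r_+$, neither of which involves the scalar field:
\begin{itemize}
\item[(H1)] $\Phi$ and $N$ are convex and non-increasing in $r$;
\item[(H2)] $0\le1-\varepsilon\le\vartheta\le\min\{2\varepsilon^2,\ \varrho-(1-\varepsilon)\}$.
\end{itemize}
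Since $N\to1$ at infinity, (H1) gives $N\ge1$.

\subsection{The radial equation}

The field obeys $(\nabla^\nu-iqA^\nu)(\nabla_\nu-iqA_\nu)\Psi=\mu^2\Psi$. Substituting $\Psi=e^{-i\omega t}Y_{lm}\,u(r)/r$ with $\omega=a+ib$, we get
\begin{equation}
u''+\big[(W+ib)^2-U-V_0\big]u=0, \label{radial}
\end{equation}
where
\[
W=a-q\Phi,\quad U=f\Big(\mu^2+\frac{l(l+1)}{r^2}\Big),\quad V_0=\frac{ff_r}{r}.
\]
We call $u$ \textit{ingoing} if
\begin{equation}
u=v\,\exp\Big(-i\int(W+ib)\,dr_*\Big) \label{ingoing}
\end{equation}
with $v$ and $v_r$ bounded as $r\to r_+$. A \textit{mode} is a non-zero solution of one of the following two kinds.

(i) $b>0$ and $u\in L^2(dr_*)$. This is a growing mode.

(ii) $b=0$, with these boundary conditions. At the horizon $u$ is ingoing, or merely bounded if $\omega=q\Phi_H$. At infinity $u$ is bounded if $|\omega|\le\mu$. If $|\omega|>\mu$ it is outgoing, that is, a multiple of $r^{i\nu}e^{i\kappa r}(1+O(1/r))$ with $\nu$ real and $\kappa={\rm sgn}(\omega)\sqrt{\omega^2-\mu^2}$.

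Stationary clouds are the modes of kind (ii) with $\omega=q\Phi_H$.

We use these standard facts about regular singular points and irregular singular points of rank one \cite{Olver}. A growing mode is ingoing, and $u,u'$ decay exponentially at both ends. For real $\omega\ne q\Phi_H$, a non-zero ingoing solution has $v(r_+)\ne0$. The outgoing solution has an asymptotic series in $1/r$, with non-zero leading term, which may be differentiated.

\subsection{The superradiant band}

The flux $J=\im(\bar uu')$ satisfies $J'=-2bW|u|^2$. For real $\omega>\mu$ it is constant. So an ingoing solution with incident and reflected amplitudes $\mathcal I$ and $\mathcal R$ obeys the known relation \cite{Bekenstein}
\begin{equation}
\kappa\,(|\mathcal R|^2-|\mathcal I|^2)=(q\Phi_H-\omega)\,|v(r_+)|^2. \label{flux}
\end{equation}
For $q=0$ there is no amplification, as stated in \cite{Kalam}. A charged wave is amplified when $\mu<\omega<q\Phi_H$.

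Now we locate the possible modes. For a growing mode, $\int W|u|^2dr_*=0$. If $q>0$, this gives $0<a<q\Phi_H$. If $q=0$, it gives $a=0$, and integrating
\begin{equation}
(\re\bar uu')'=|u'|^2+(U+V_0+b^2-W^2)|u|^2 \label{virial}
\end{equation}
shows that $u=0$.

Next let $b=0$. At an end where $u$ is bounded and $u''\to0$, we have $u'\to0$ and hence $J=0$. The same holds when $u$ decays exponentially. So $J=0$ if $|\omega|\le\mu$ or $\omega=q\Phi_H$.

If $\omega\ne q\Phi_H$, the horizon flux is non-zero and has the sign of $q\Phi_H-\omega$. Comparing with the flux at infinity, we get $\mu<\omega<q\Phi_H$.

If $\omega=q\Phi_H>\mu$, the outgoing amplitude vanishes and $u=0$.

If $\omega=q\Phi_H\le\mu$, then $W^2=\omega^2f/N\le U$. By (\ref{virial}), $|u|^2$ is convex in $r_*$. It is bounded, hence constant, and then $V_0>0$ forces $u=0$.

Thus there are no clouds, and every mode has
\begin{equation}
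0<a<q\Phi_H,\qquad\text{with } a>\mu\text{ if }b=0. \label{band}
\end{equation}

\section{Effective Potential}

Let $u$ be a mode. By (\ref{band}) there is a unique $r_0>r_+$ with $W(r_0)=0$. Put $\Phi_0=\Phi(r_0)$. We shall compute the sign of $\re(\bar uu')$ at $r_0$ from each side.

\subsection{For the inner region ($r<r_0$)}

Put $z=u'+i(W+ib)u$, $\bar uz=X+iY$ and $V=U+V_0$. From (\ref{radial}) we get $z'=i(W+ib)z+(V+iW')u$, and so
\begin{align*}
(|u|^2)'&=2X+2b|u|^2,\\
X'&=|z|^2-2WY+V|u|^2,\\
(|z|^2)'&=-2b|z|^2+2VX+2W'Y.
\end{align*}
Consider
\begin{equation}
H_-=-\chi|z|^2+wX+(\chi U+c)|u|^2,
\end{equation}
with $w=\varepsilon/(2-\varepsilon)$ and
\[
\chi=\Big(1-\frac{\Phi_0}{\Phi}\Big)\frac{r}{(2-\varepsilon)f},\quad
c=\Big(1-\frac{\Phi_0}{\Phi}\Big)\frac{(1-\varepsilon)f}{(2-\varepsilon)r}.
\]
Here $\chi,c\ge0$. Also $\chi W'+wW=0$, so the terms in $Y$ cancel and
\begin{align}
H_-'={}&\mathcal Q+2b\big[\chi|z|^2+(\chi U+c)|u|^2\big]\nonumber\\
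&+f(\Phi-\Phi_0)\Big[\frac{\mu^2r^2+l(l+1)}{r\Phi(2-\varepsilon)}\Big]_r|u|^2, \label{Hminus}
\end{align}
where
\begin{align*}
\mathcal Q={}&(w-\chi')|z|^2+(w'-2\chi V_0+2c)X\\
&+(wV_0+c')|u|^2.
\end{align*}
The last term of (\ref{Hminus}) is non-negative, because (H2) gives
\begin{equation}
r\,\partial_r\ln[r\Phi(2-\varepsilon)]=1-\varepsilon-\vartheta\le0. \label{logder}
\end{equation}

At fixed $r$, $u$ and $z$, the form $\mathcal Q$ is affine in $\Phi_0$, and $0<\Phi_0\le\Phi(r)$. It is therefore enough to check the two end values. For $\Phi_0=0$ we find
\[
(2-\varepsilon)\mathcal Q=(\varrho-1+\varepsilon-\vartheta)\Big|z-\frac fr u\Big|^2\ge0.
\]
For $\Phi_0=\Phi(r)$ we find
\[
(2-\varepsilon)\mathcal Q=2\varepsilon|z|^2+2\vartheta\frac frX+\varepsilon(\varrho-1+\varepsilon)\frac{f^2}{r^2}|u|^2.
\]
This is non-negative because $\vartheta^2\le2\varepsilon^2(\varrho-1+\varepsilon)$ by (H2). Hence $H_-'\ge0$.

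At the horizon, (\ref{ingoing}) gives $z=O(f)$ with $u$ bounded. So $\chi|z|^2\to0$, $X\to0$ and $\liminf H_-\ge0$. At $r_0$ we have $H_-=wX$. Therefore
\begin{equation}
\re(\bar uu')\ge b|u|^2\ge0\qquad\text{at } r=r_0. \label{inner}
\end{equation}

\subsection{For the outer region ($r>r_0$)}

Here $W>0$ and $W'>0$. We shall contradict (\ref{inner}) in each of the following cases:
\begin{itemize}
\item[(a)] $a\le\mu$;
\item[(b)] the function
\begin{equation}
S=\frac{f\,(\Phi_0-\Phi+rE)}{(\Phi_0-\Phi)^2} \label{Sdef}
\end{equation}
is non-increasing for $r>r_0$;
\item[(c)] $[l(l+1)+rf_r]/r^2$ is convex and non-increasing in $r$.
\end{itemize}
Write $U+V_0=U_1+V_1$. In cases (a) and (b) take $V_1=V_0$, and in case (c) take $V_1=0$. Then $U_1/f$ is always non-negative, convex and non-increasing in $r$.

The effective potential we need is
\begin{equation}
Z=\frac{U_1}{W^2}=\frac{U_1}{f}\,\frac{NB^2}{q^2\Phi_H^2},\qquad B=1+\frac{\Phi_H-\Phi_0}{\Phi_0-\Phi}.
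\end{equation}
Products of non-negative, convex, non-increasing functions have the same three properties. By (H1), $Z$ has them too. Its limit at infinity is $\mu^2/a^2$. If $U_1\not\equiv0$, then $Z\to\infty$ as $r\to r_0$.

In case (a), $b>0$ by (\ref{band}), and $Z\ge1$ everywhere. So the right side of (\ref{virial}) is at least $b^2|u|^2$. Integrating from $r_0$ to infinity gives $\re(\bar uu')<0$ at $r_0$, which contradicts (\ref{inner}).

Now let $a>\mu$. Then $Z<1$ exactly on an interval $(r_1,\infty)$, and $r_1>r_0$ unless $U_1\equiv0$. On this interval put
\[
K=(1-Z)^{-1/2},\quad p=\frac WK,\quad \eta=\frac{p'}{p}+2bK.
\]
We have $K\ge1$ and $K'\le0$, so $\eta\ge W'/W+2b>0$.

Redefine $z=u'-ipu$ and $\bar uz=X+iY$, and put $V_2=V_1+b^2$. Equation (\ref{radial}) gives $z'=-ipz+(V_2-ip\eta)u$. Hence
\begin{align*}
(|z|^2)'&=2V_2X-2p\eta Y,\\
X'&=|z|^2+2pY+V_2|u|^2.
\end{align*}
The terms in $Y$ cancel in the derivative of
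\begin{equation}
H_+=\frac{|z|^2}{\eta}+X,
\end{equation}
and we obtain
\begin{equation}
H_+'=\frac{\eta^2-\eta'-V_2}{\eta^2}\,|z|^2+V_2\Big|u+\frac z\eta\Big|^2. \label{Hplus}
\end{equation}

We claim that $\eta^2-\eta'\ge V_2$. Put $g=1/p=K/W$. Since $g'\le0$ and $K'\le0$,
\begin{align*}
\eta^2-\eta'&=\frac{g''}{g}-4bK\frac{g'}{g}-2bK'+4b^2K^2\\
&\ge\frac{g''}{g}+4b^2.
\end{align*}
Moreover,
\[
\frac{g''}{g}=\Gamma+\frac{W^2}{K}\Big(\frac{K'}{W^2}\Big)',\qquad \Gamma=W\Big(\frac1W\Big)''.
\]
The function
\[
-\frac{K'}{W^2}=\frac12K^3\,\frac{f}{W^2}\,(-Z_r)
\]
is a product of non-negative, non-increasing factors, because $f/W^2\propto NB^2$. So $g''/g\ge\Gamma$.

It remains to show that $\Gamma\ge V_1$. In case (c), $W'/W^2\propto NB^2E$ is non-increasing, which gives $\Gamma\ge0$. In case (b), we use $r''=rV_0$ to get
\[
\frac rW(\Gamma-V_0)=\Big[r^2\Big(\frac1{rW}\Big)'\Big]'=-\frac{S'}{q}\ge0.
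\]
This proves the claim, and so $H_+'\ge0$.

Next, $H_+\to0$ at infinity. For $b>0$ this follows from $\eta\ge2b$ and the decay of $u$ and $u'$. For $b=0$, the function $\zeta=u'/u$ has an asymptotic series in $1/r$ and tends to $i\kappa\ne0$. The Riccati equation
\[
(\zeta-ip)(\zeta+ip)=V_1-\zeta'=O(r^{-2})
\]
then gives $z=O(r^{-2})$, while $1/\eta\le W/W'=O(r^2)$.

Also, $\eta\to\infty$ as $r\to r_1$. If $r_1=r_0$, this is because $W'/W\to\infty$. If $r_1>r_0$, it is because $Z(r_1)=1$ and, by convexity, $Z_r(r_1)<0$. Thus $H_+\le0$ yields $\re(\bar uu')\le0$ at $r_1$.

Suppose that $r_1>r_0$. The coefficient of $|u|^2$ in (\ref{virial}) is non-negative on $(r_0,r_1)$ and positive near $r_0$. Hence $\re(\bar uu')<0$ at $r_0$, which contradicts (\ref{inner}).

Suppose that $r_1=r_0$. Then $U_1\equiv0$, so $V_2\ge V_0>0$. By (\ref{inner}) we must have $H_+\equiv0$, and (\ref{Hplus}) gives $z=-\eta u$. Then $(|u|^2)'=-2\eta|u|^2$, so $W|u|$ is non-increasing. As it vanishes at $r_0$, we get $u=0$, again a contradiction.

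We have proved the following.

\medskip
\noindent\textbf{Criterion.} \textit{Under {\rm(H1)} and {\rm(H2)}, any mode has $\mu<\re\omega<q\Phi_H$, and both {\rm(b)} and {\rm(c)} fail for it.}
\medskip

As a check, the RN metric has $\varepsilon=1$, $N=(r-r_-)/(r-r_+)$ and $S\propto NB^2$. So (H1), (H2) and (b) hold there. In general,
\[
N=1+\frac2r\Big(\frac Q{\Phi_H}-M\Big)+O(r^{-2}),
\]
so (H1) fails whenever Hod's instability condition \cite{HodSuff} holds.

\section{The Radial Equation in the ABG Metric}

Now we verify the conditions for (\ref{abg}). Write
\[
T=\tanh x,\qquad \sigma=1-T^2,\qquad j=x(1-3T^2).
\]
Then
\begin{align*}
f&=1-\frac{F(x)}{F(x_+)}, & F&=x(1-T),\\
\Phi&=\frac{2M}{Q}\,\varphi(x), & \varphi&=\frac{3T+x\sigma}{4},
\end{align*}
where the horizon value $x_+$ is the smallest root of $F=Q^2/4M^2$.

Since $F_x=(1-T)[1-x(1+T)]$, the function $F$ increases up to the root $x_e$ of $x(1+T)=1$. So the exterior is $0<x<x_+\le x_e<0.64$, and $x_+=x_e$ is the extremal case. The assumptions at the start of Sec.~II hold.

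A function is convex and non-increasing in $r$ exactly when its derivative $x^2\partial_x$ is non-negative and non-decreasing in $x$.

\subsection{Elementary bounds}

We need the functions
\begin{align*}
P&=\varphi_x=\sigma(1-xT/2), & \alpha&=-P_x=\sigma(5T+j)/2,\\
G&=-F_{xx}/2=\sigma(1-xT), & \gamma&=-G_x=\sigma(3T+j).
\end{align*}
On $0\le x\le0.64$ we have
\[
0.88x\le T\le0.565,\quad xT\le0.362,\quad 0\le j\le T,
\]
and $\sigma T\le2/(3\sqrt3)$. These give
\begin{gather}
0.557\le P\le1,\qquad G\ge\tfrac79P,\nonumber\\
0\le\gamma\le\tfrac43\alpha,\qquad \alpha\le3\sigma T<1.155. \label{b1}
\end{gather}
The function $\alpha/x=\sigma(5T/x+1-3T^2)/2$ is decreasing, and it exceeds $1.51$ at $x=0.64$. Also,
\[
3xP-\alpha=\tfrac12\sigma(x-T)(5-3xT)\ge0.
\]
Hence
\begin{equation}
\tfrac32x\le\alpha\le3xP\le3x. \label{b2}
\end{equation}
Finally,
\begin{align*}
\alpha_x&=\sigma\big[(3-2xT)(1-3T^2)-2xT\big],\\
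\gamma_x&=2\alpha_x-2\sigma(1-3T^2),
\end{align*}
so that
\begin{equation}
-\tfrac12\le\alpha_x\le3,\qquad\gamma_x\le2\alpha_x. \label{b3}
\end{equation}

\subsection{The condition (H2)}

Here $\varepsilon=xP/\varphi$. Since $xP\le\varphi\le x$, we have $P\le\varepsilon\le1$. By (\ref{b2}), $1-\varepsilon\le3x^2/2$. Differentiating,
\[
\vartheta=\frac{\varepsilon}{2-\varepsilon}\Big(\frac{x\alpha}{P}-1+\varepsilon\Big).
\]
So $\vartheta\le3x^2$, and also $\vartheta\le\varepsilon(0.23+\varepsilon)\le2\varepsilon^2$.

Because $F$ is concave and $x(0.64-x)<2/9$,
\[
\varrho=\frac{xF_x}{F(x_+)-F(x)}\ge\frac{x}{x_+-x}\ge\frac92x^2\ge\vartheta+1-\varepsilon.
\]

By (\ref{logder}), the remaining inequality $1-\varepsilon\le\vartheta$ says that $r\Phi(2-\varepsilon)=Q(2\varphi/x-P)$ is non-decreasing in $x$. We find
\[
\Big(\frac{2\varphi}{x}-P\Big)_x=\frac\sigma2\Big[3T+j-\frac{3(\sinh2x-2x)}{2x^2}\Big].
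\]
The ratio $(\sinh2x-2x)/(2x^3)$ is increasing and is below $0.73$ at $x=0.64$. So the bracket is at least $3(0.88-0.73)x$. This proves (H2).

\subsection{The condition (H1)}

The potential $\Phi$ is convex in $r$, since $E\propto x^2P$ and $(x^2P)_x\ge xP(2-3x^2)>0$.

For $0<x<y\le x_e$, put
\[
\mathcal N=\frac{F(y)-F(x)}{[\varphi(y)-\varphi(x)]^2}.
\]
For $y=x_+$ this is a positive multiple of $N$. Let $h=y-x$ and $\xi=y-sh$, and define
\[
\bar P=\int P(\xi)\,ds,\qquad \bar G=2\int(1-s)G(\xi)\,ds.
\]
Unmarked integrals run over $0\le s\le1$, and functions inside them are evaluated at $\xi$. Taylor's formula about $y$ gives
\begin{equation}
\mathcal N=\mathcal N_1+\mathcal N_2,\qquad \mathcal N_1=\frac{F_x(y)}{h\bar P^2},\quad \mathcal N_2=\frac{\bar G}{\bar P^2}.
\end{equation}
We show that each term is convex and non-increasing in $r$.

First we compare $\bar G$ with $\bar P$. Integrating by parts and using (\ref{b1}),
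\begin{align*}
2\int(1-s)P\,ds-\frac67\bar P
&=\frac{P(y)}7+h\int(1-s)\Big(\frac17-s\Big)\alpha\,ds\\
&\ge\frac{0.557}{7}-0.64\cdot1.155\cdot\frac{36}{343}>0.
\end{align*}
With $G\ge7P/9$, this gives
\begin{equation}
\bar G\ge\tfrac23\bar P. \label{GP}
\end{equation}

Next put
\begin{align*}
A_1&=-\frac{\bar P_x}{\bar P}=\frac1{\bar P}\int s\alpha\,ds,\\
A_2&=-\frac{\bar G_x}{\bar G}=\frac2{\bar G}\int s(1-s)\gamma\,ds.
\end{align*}
We have $\int s\xi\,ds=(y+2x)/6$ and $\int s(1-s)\xi\,ds=(x+y)/12$. By (\ref{b2}),
\begin{equation}
\frac{y+2x}{4}\le A_1\bar P\le\frac{y+2x}{2}. \label{A1}
\end{equation}
The function $\alpha(\xi)/\xi$ increases with $s$, while $1-s$ decreases. Chebyshev's integral inequality for the measure $s\xi\,ds$, together with (\ref{b1}) and (\ref{GP}), gives
\begin{equation}
A_2\le\frac4{\bar P}\int s(1-s)\alpha\,ds\le2A_1\,\frac{x+y}{y+2x}. \label{A2}
\end{equation}
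Therefore
\begin{equation}
n_2\equiv(\ln\mathcal N_2)_x=2A_1-A_2\ge\frac{2xA_1}{y+2x}\ge\frac{x}{2\bar P}. \label{n2}
\end{equation}

For the second derivative we use
\[
\frac{(\mathcal N_2)_{xx}}{\mathcal N_2}=\frac{\bar G_{xx}}{\bar G}-\frac{2\bar P_{xx}}{\bar P}+6A_1^2-4A_1A_2.
\]
Let $\alpha_x^\pm\ge0$ be the positive and negative parts of $\alpha_x$. By (\ref{b3}) and (\ref{GP}),
\begin{align*}
\bar P\,\frac{\bar G_{xx}}{\bar G}-2\bar P_{xx}
&\ge\int s^2\big[(6s-4)\alpha_x^+-2\alpha_x^-\big]ds\\
&\ge-3\cdot\frac8{81}-\frac13=-\frac{17}{27}.
\end{align*}
By (\ref{A1}) and (\ref{A2}),
\[
6A_1^2-4A_1A_2\ge-2A_1^2\,\frac{y-2x}{y+2x}\ge-\frac{y^2}{2\bar P^2}.
\]
Combining these with (\ref{n2}), we get
\[
\bar P\Big[\frac{2n_2}{x}+\frac{(\mathcal N_2)_{xx}}{\mathcal N_2}\Big]\ge\frac{10}{27}-\frac{0.64^2}{2\cdot0.557}>0.
\]
So $x^2(\mathcal N_2)_x$ is positive and increasing, as required.

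For $\mathcal N_1$, we note that $F_x(y)\ge0$ and that $1/h$ is convex and decreasing in $r$. Also $-x^2\bar P_x\ge0$, and
\[
(-x^2\bar P_x)_x=2x\int s\alpha\,ds+x^2\int s^2\alpha_x\,ds\ge\frac32x^2-\frac16x^2.
\]
Thus $\bar P$ is concave and increasing in $r$, so $1/\bar P^2$ is convex and decreasing. The product $\mathcal N_1$ is then convex and non-increasing. This proves (H1).

\subsection{Higher multipoles ($l\ge1$)}

To prove (c) for $l\ge1$, it is enough to treat
\[
\frac{2+rf_r}{r^2}\ \propto\ \Upsilon\equiv2x^2+\frac{x^3F_x}{F(x_+)}.
\]
The function $x^2\Upsilon_x$ vanishes at $x=0$. Using $F_x\ge0$, $F_{xxx}=2\gamma\ge0$ and $F(x_+)\ge F(x)$, we get
\begin{align*}
\frac{(x^2\Upsilon_x)_x}{x^2}&=12+\frac{12xF_x+8x^2F_{xx}+x^3F_{xxx}}{F(x_+)}\\
&\ge12-16\,x(1+T)(1-xT).
\end{align*}
Put $\tau=x(1+T)\le1$. Then $xT=\tau T/(1+T)\le0.362\,\tau$, and
\[
x(1+T)(1-xT)=x+xT(1-\tau)\le0.64+0.091<\tfrac34.
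\]
So (c) holds for every $l\ge1$ and every $Q\le Q_{\rm ext}$.

\subsection{The monopole ($l=0$)}

Let $x_0<x_+$ be the value of $x$ at $r_0$. We prove that (b) holds whenever $x_0\le0.6$.

Take $y=x_0$ in the formulas of Sec.~IV\,C. Then (\ref{Sdef}) becomes
\[
S\ \propto\ \Big[1+\frac{F(x_+)-F(y)}{F(y)-F(x)}\Big]\,\mathcal N\,(h\bar P+xP).
\]
The first factor increases with $x$, and $(h\bar P+xP)_x=-x\alpha$. So it is enough to prove that
\begin{equation}
(\ln\mathcal N)_x\ge\frac{x\alpha}{h\bar P+xP}. \label{goal}
\end{equation}

We begin with the left side. The function $\bar G$ decreases with $x$ and equals $\sigma(y)$ at $x=0$. For $y\le0.6$,
\[
\frac{F_x(y)}{\sigma(y)}=\frac1{1+\tanh y}-y\ge0.05.
\]
Hence $\mathcal N_1/\mathcal N\ge1/(1+20h)$. Also,
\[
(\ln\mathcal N_1)_x=\frac1h+2A_1\ge\frac1h+n_2.
\]
With (\ref{n2}), this gives
\begin{equation}
(\ln\mathcal N)_x\ge\frac x2+\frac1{h(1+20h)}. \label{left}
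\end{equation}

For the right side, (\ref{b2}) gives
\[
P(\xi)\ge P(x)\big[1-\tfrac32(\xi^2-x^2)\big]\qquad(\xi\ge x).
\]
So $h\bar P+xP\ge P(x)(y-y^3/2)\ge0.82\,yP(x)$. By (\ref{b2}) again, the right side of (\ref{goal}) is at most $3.66\,x^2/y$.

Write $x=\lambda y$ with $0<\lambda<1$. If $3.66\lambda\le0.5$, then (\ref{left}) already gives (\ref{goal}). Otherwise,
\begin{align*}
&\Big(\frac{3.66x^2}{y}-\frac x2\Big)h(1+20h)\\
&\qquad\le0.36\,\lambda(1-\lambda)\,(3.66\lambda-0.5)(13-12\lambda)\\
&\qquad\le0.36\cdot\tfrac14\cdot10<1,
\end{align*}
and (\ref{goal}) follows from (\ref{left}) in this case too.

\subsection{Absence of Instability}

We can now apply the Criterion. By Secs.~IV\,B and IV\,C, any mode of the ABG black hole has $\mu<\re\omega<q\Phi_H$. By Secs.~IV\,D and IV\,E, it has $l=0$ and $x_+>x_0>0.6$.

Since $\tanh0.6<0.53705$, the last inequality requires
\[
Q=2M\sqrt{F(x_+)}>2M\sqrt{F(0.6)}>1.054M.
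\]
It also requires
\[
\frac{\re\omega}{q\Phi_H}=\frac{\varphi(x_0)}{\varphi(x_+)}>\frac{\varphi(0.6)}{\varphi(0.64)}>\frac{0.509}{0.533}>0.95.
\]
This proves the Theorem. In particular, for $Q\le1.054M$ the ABG black hole has \textit{no superradiant instability for any charged massive scalar field}.

\section{Conclusion}

We have studied charged massive scalar waves on the ABG black hole. The absence of superradiance found in \cite{Kalam} is a property of neutral fields, and a charged wave is amplified for $\mu<\omega<q\Phi_H$. For $Q\le1.054M$, which is more than $99.8\%$ of the allowed range of charge, this amplification never produces a growing mode. It also never diverges at a real frequency in this band, since $\mathcal I=0$ in (\ref{flux}) would be a mode.

For every charge up to and including the extremal one, there are no stationary clouds, no growing quasibound states ($\re\omega\le\mu$), and no modes with $l\ge1$ and $\im\omega\ge0$. This is the opposite of the behaviour of the earlier regular solution \cite{ABG98,Dolan,HodCloud}. The Criterion uses only inequalities for $f$ and $\Phi$, so it can be tested on other charged black holes whose radial equation cannot be solved.

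We have not decided the window (\ref{window}) for $1.054M<Q\le Q_{\rm ext}$. Our result is also limited to the modes of a test field. It does not give decay in time, and it does not concern gravitational or electromagnetic perturbations of the background.

\end{document}
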